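\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ah}{A_{\mathrm{hom}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\var}[1]{\mathrm{var}\left[#1\right]}
\newcommand{\Ent}[1]{\mathrm{Ent}\left[#1\right]}
\newcommand{\expec}[1]{\left\langle #1 \right\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Spectral measure and systematic error]{Spectral measure and systematic
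error in stochastic homogenization: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{13cm}
\small
\noindent\textbf{Abstract.}
Gloria and Mourrat introduced higher order approximations of the homogenized
coefficients of a discrete elliptic equation with i.i.d.\ conductances, and
bounded their systematic error. We give a short proof of their theorem, in
the sharp form later obtained by Gloria, Neukamm and Otto, for all dimensions
and all ellipticity contrasts. The proof needs no decay estimate on Green's
functions or heat kernels, and no regularity theory. It rests on a rank-one
perturbation formula, the subadditivity of variance and entropy, and a
partial fraction decomposition.

\vspace{10pt}
\noindent\textbf{Keywords:} stochastic homogenization, spectral measure,
systematic error, logarithmic Sobolev inequality.

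\vspace{6pt}
\noindent\textbf{2020 Mathematics Subject Classification:} 35B27, 39A70,
60K37, 65N99.
\end{minipage}
\end{center}

\bigskip

\section{Introduction}

\noindent Let $-\nabla^*\cdot A\nabla$ be the elliptic operator on $\Z^d$
associated with i.i.d.\ conductances in $[\alpha,\beta]\subset(0,\infty)$. On
large scales it behaves like an operator $-\nabla\cdot\Ah\nabla$ with
constant coefficients \cite{Ku}. To approximate $\Ah$ in a direction $\xi$,
one may solve the modified corrector equation
\begin{equation}\label{eq:corr}
\mu\phi_\mu-\nabla^*\cdot A(\xi+\nabla\phi_\mu)=0\qquad\text{in }\Z^d
\end{equation}
for a small $\mu>0$, and take the mean $\xi\cdot A_{\mu,1}\xi$ of the energy
density $(\xi+\nabla\phi_\mu)\cdot A(\xi+\nabla\phi_\mu)$. The zero-order
term creates a \emph{systematic error} $A_{\mu,1}-\Ah$, which was estimated
by Gloria and Otto \cite{GO12} and saturates at order $\mu^2$.

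\medskip
\noindent To pass this threshold, Gloria and Mourrat \cite{GM} combined
$\phi_\mu,\dots,\phi_{2^{k-1}\mu}$ into approximations $A_{\mu,k}$. Their
main result, \cite[Theorem~3]{GM}, bounds $|A_{\mu,k}-\Ah|$ up to logarithms
by
\begin{equation}\label{eq:GM}
\left|\begin{array}{ll}
\mu^{\min\{2k,d/2\}}&\text{if }d\le6,\\
\mu^{\min\{2k,\max\{3,d/2-3\}\}}&\text{if }d>6.
\end{array}\right.
\end{equation}
The difficulty is to show that the spectral measure $e_\fd$ of the local
drift, for the generator of the environment viewed by the particle, has
little mass near $0$. In \cite{GM} this relies on the corrector and Green's
function estimates of \cite{GO11,GO12} for $d\le12$, and on \cite{M11} for
$d>12$. The sharp bound
\begin{equation}\label{eq:edge}
e_\fd([0,\mu])\lesssim\mu^{d/2+1}
\end{equation}
was conjectured for $d>2$ in \cite[Remark~1]{GM}. It gives the first line of
\eqref{eq:GM} in every dimension.

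\medskip
\noindent Gloria, Neukamm and Otto \cite{GNO} proved \eqref{eq:edge} for all
$d\ge2$, as a consequence of a more general theorem on the decay of the
semi-group. Their argument combines weighted estimates on the gradient of the
heat kernel, a spectral gap inequality for high moments, a nonlinear
Caccioppoli inequality, and a nonlinear Gronwall-type lemma. De Buyer and
Mourrat \cite{BM} extracted from it a short proof of the decay $t^{-d/2}$ for
local functions when $d\ge3$. This is one power of $t$ short of
\eqref{eq:edge}, and does not give \eqref{eq:GM} in low dimensions. For
equations on $\R^d$, the sharp decay is proved in \cite{GO15},
\cite[Chapter~9]{AKM} and \cite{Cl}, by multiscale arguments or large-scale
regularity.

\bigskip
\noindent Our purpose is to prove \eqref{eq:edge}, and with it the theorem of
Gloria and Mourrat, by elementary means. There are two parts.
\begin{itemize}
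\item We show that averages of the flux $A(\xi+\nabla\phi_\mu)$ obey the
scaling of the central limit theorem, uniformly in $\mu$. As usual since
\cite{NS}, a variance inequality leads to the product of two correlated
factors: the flux, and the solution of a dual problem. These are commonly
separated by Green's function estimates \cite{GO11}, or by annealed
Calder\'on--Zygmund or Meyers estimates \cite{JO,GQ}. We observe instead that
the square function of the dual solutions, taken over all translates of the
test function, is a stationary field which reacts to a change of one
conductance just as the flux does. One lemma then bounds the fourth moments
of both factors.
\item We deduce \eqref{eq:edge} from a one-step recursion for products of
resolvents with dyadic masses. Such a product is a linear combination of
single resolvents, and the sum of the absolute values of the coefficients is
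bounded whatever the number of factors. Hence no parabolic estimate is
needed.
\end{itemize}

\medskip
\noindent Several ingredients are borrowed. The fourth moment lemma
(Lemma~\ref{lem:four}) is an abstract form of an argument of Marahrens and
Otto \cite{MO}, which Ben-Artzi, Marahrens and Neukamm
\cite[Theorem~1]{BMN} applied to $\xi+\nabla\phi_\mu$; see also
\cite[Section~3]{BO}. The idea of estimating averages of a flux first comes
from \cite{GO15,Cl}, where the flux is time-dependent. Comparing a function
with its spatial average is the mechanism of Nash's inequality, used for this
model in \cite{M11}. Dyadic products of resolvents appear in \cite{GM}, and
the sequence $(u_n)$ below is essentially that of Mourrat's algorithm
\cite{M19}. To our knowledge, the use of the square function and the direct
passage from single resolvents to \eqref{eq:edge} are new.

\bigskip
\noindent Section~\ref{sec:sto} states the results and reduces them to the
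variance estimate on the flux, which is proved in Section~\ref{sec:flux}.
This completes the proof of the main theorem. Section~\ref{sec:cons} records
two consequences. Appendix~\ref{app} derives two standard functional
inequalities from the subadditivity of variance and entropy.

\bigskip
\noindent Our conventions are as follows:
\begin{itemize}
\item $d\ge2$, $(\ee_1,\dots,\ee_d)$ is the canonical basis of $\R^d$, and
$\xi\in\R^d$ is a unit vector;
\item $\expec{\cdot}$ and $\var{\cdot}$ are the expectation and the variance,
$\|u\|=\expec{u^2}^{1/2}$, and $\Ent{u}=\expec{u\ln(u/\expec{u})}$ for
$u\ge0$;
\item $\lesssim$ means $\le$ up to a constant depending only on
$d,\alpha,\beta$;
\item $\ln_+t=\max\{\ln t,1\}$.
\end{itemize}

\section{The systematic error and the edge of the spectrum}\label{sec:sto}

\subsection{Notation and preliminaries}

Let $\B$ be the set of edges $(x,x+\ee_i)$ of $\Z^d$. Each edge is of the
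form $b_i+z$ for a unique $i$ and a unique $z\in\Z^d$, where $b_i=(0,\ee_i)$.

\begin{defi}[environment, stationarity]
The space $\Omega=[\alpha,\beta]^\B$ carries a product measure
$\mathbb{P}=\nu^{\otimes\B}$, which is invariant under the shifts
$(\theta_z\omega)_e=\omega_{e+z}$. A random field $F$ on $\Z^d$ or on $\B$ is
\emph{stationary} if $F(\cdot+z,\omega)=F(\cdot,\theta_z\omega)$ for all
$z\in\Z^d$ and $\omega\in\Omega$.
\end{defi}

\noindent We read a vector field $g:\Z^d\to\R^d$ as the function on $\B$
given by $g(b_i+x)=g_i(x)$. Thus $\xi$ is a bounded function on $\B$, the
forward gradient is $\nabla f(b_i+x)=f(x+\ee_i)-f(x)$, and the conductivity
$A(x)=\mathrm{diag}[\omega_{b_1+x},\dots,\omega_{b_d+x}]$ acts as
multiplication by $\omega$. The transpose of $\nabla$ is
$\nabla^\top=-\nabla^*\cdot$, minus the backward divergence.

\medskip
\noindent For $u\in L^2(\Omega)$, set $\D_iu=u\circ\theta_{\ee_i}-u$, and
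define the operator $\cL$ and the local drift $\fd$ by
\[
\cL u=\sum_{|z|=1}\omega_{0,z}\,(u-u\circ\theta_z),\qquad
\fd=\sum_{|z|=1}\omega_{0,z}\ \xi\cdot z,
\]
where $\omega_{0,z}$ is the conductance of the edge joining $0$ and $z$.
Inside expectations, stationary fields are evaluated at the origin unless
another point is indicated. By shift invariance, $\cL$ is a bounded
self-adjoint operator, and
\begin{equation}\label{eq:ipp}
\expec{u\,\cL u}=\expec{\D u\cdot A\D u},\qquad
\expec{\fd\,u}=-\expec{\xi\cdot A\D u}.
\end{equation}
Consequently,
\begin{equation}\label{eq:J}
J(u):=\expec{(\xi+\D u)\cdot A(\xi+\D u)}
=\expec{\xi\cdot A\xi}-2\expec{\fd\,u}+\expec{u\,\cL u}.
\end{equation}
From qualitative homogenization \cite{Ku} we only need the variational
formula
\[
\xi\cdot\Ah\xi=\inf_{u\in L^2(\Omega)}J(u),
\]
which may serve as a definition. (The gradient of the corrector is the
minimizer in the closure of $\{\D u\}$.)

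\medskip
\noindent We need $\phi_\mu$ for every $\omega$. With $\kappa=2d\beta$, the
matrix $P=1-\kappa^{-1}\nabla^\top A\nabla$ is symmetric and stochastic. The
series
\begin{equation}\label{eq:R}
R_\mu:=(\mu+\nabla^\top A\nabla)^{-1}
=\sum_{n\ge0}\frac{\kappa^n}{(\mu+\kappa)^{n+1}}P^n
\end{equation}
therefore converges on each $\ell^p(\Z^d)$, $1\le p\le\infty$, uniformly in
$\omega$.

\begin{defi}[modified corrector and flux]
For $\mu>0$, we set $\phi_\mu=-R_\mu\nabla^\top A\xi$ and
$q_\mu=A(\xi+\nabla\phi_\mu)$.
\end{defi}

\noindent These fields are bounded and stationary, and $\phi_\mu$ solves
\eqref{eq:corr}. This equation can be written in the two forms
\begin{equation}\label{eq:two}
\mu\phi_\mu=-\nabla^\top q_\mu,\qquad \phi_\mu(0)=(\mu+\cL)^{-1}\fd.
\end{equation}
The first gives $\expec{\phi_\mu}=0$. The second gives
$0\le\expec{\phi_\mu\,\cL\phi_\mu}\le\expec{\fd\,\phi_\mu}$, so that by
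\eqref{eq:J},
\begin{equation}\label{eq:energy}
\expec{|q_\mu|^2}\le\beta J(\phi_\mu(0))\le\beta\expec{\xi\cdot A\xi}
\le\beta^2.
\end{equation}

\subsection{Spectral representation of the approximations}

Let $e_\fd$ be the measure on $\R^+=[0,\infty)$ such that
$\expec{\fd\,\Psi(\cL)\fd}=\int\Psi\dd e_\fd$ for all bounded Borel functions
$\Psi$. Its total mass is $\|\fd\|^2\lesssim1$. By \eqref{eq:J},
\[
\expec{\xi\cdot A\xi}-\xi\cdot\Ah\xi
=\sup_{\mu>0}\ \sup_{u\in L^2(\Omega)}
\big(2\expec{\fd\,u}-\expec{u\,(\mu+\cL)u}\big)
=\sup_{\mu>0}\int_{\R^+}\frac{\dd e_\fd(\lambda)}{\mu+\lambda}.
\]
Monotone convergence yields the classical formula (see \cite{KV})
\begin{equation}\label{eq:Ahom}
\xi\cdot\Ah\xi=\expec{\xi\cdot A\xi}
-\int_{\R^+}\frac{\dd e_\fd(\lambda)}{\lambda}.
\end{equation}
In particular the last integral is at most $\beta$, and $e_\fd(\{0\})=0$.

\begin{defi}[approximations of $\Ah$]
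For $\mu>0$ and an integer $k\ge1$, we set
\[
\Psi_{\mu,k}(\lambda)=\prod_{j=0}^{k-1}\frac{2^j\mu}{2^j\mu+\lambda},\qquad
\xi\cdot A_{\mu,k}\xi=\expec{\xi\cdot A\xi}
-\int_{\R^+}\frac{1-\Psi_{\mu,k}(\lambda)^2}{\lambda}\dd e_\fd(\lambda).
\]
\end{defi}

\noindent This is the definition of $A_{\mu,k}$ given in
\cite[Theorem~1]{GM}. Its expression in terms of
$\phi_\mu,\dots,\phi_{2^{k-1}\mu}$ in \cite[Proposition~2]{GM} will not be
needed. By \eqref{eq:Ahom},
\begin{equation}\label{eq:error}
\xi\cdot(A_{\mu,k}-\Ah)\xi
=\int_{\R^+}\frac{\Psi_{\mu,k}(\lambda)^2}{\lambda}\dd e_\fd(\lambda)
\ \in[0,\beta].
\end{equation}

\subsection{Optimal estimate of the systematic error}

Following \cite{GM}, we write for $D,q,k\ge0$
\[
\Err_{D,q,k}(\mu)=\left|\begin{array}{ll}
\mu^{2k}&\text{if }k<D/4,\\
\mu^{2k}\ln_+^{1+q}(\mu^{-1})&\text{if }k=D/4,\\
\mu^{D/2}\ln_+^{q}(\mu^{-1})&\text{if }k>D/4.
\end{array}\right.
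\]

\begin{theo}\label{th:main}
For all $d\ge2$, all integers $k\ge1$ and all $\mu>0$,
\[
0\le\xi\cdot(A_{\mu,k}-\Ah)\xi\lesssim\Err_{d,0,k}(\mu).
\]
\end{theo}

\begin{rem}
In \cite[Theorem~3]{GM}, the upper bound is $\Err_{D,q,k}(\mu)$, where
$(D,q)$ is $(2,q(\alpha,\beta))$ for $d=2$, $(d,0)$ for $2<d\le5$, $(6,1)$
for $d=6$, $(6,0)$ for $6<d\le12$, and $(d-6,0)$ for $d>12$. In each case
$D\le d$ and $q\ge0$, so that $\Err_{d,0,k}\lesssim\Err_{D,q,k}$ on $(0,1]$.
For $\mu\ge1$, either bound follows from \eqref{eq:error}. Hence
Theorem~\ref{th:main} contains that statement in full.
\end{rem}

\noindent Theorem~\ref{th:main} follows from the estimate on the edge of the
spectrum.

\begin{theo}\label{th:edge}
For all $\mu>0$, we have $e_\fd([0,\mu])\lesssim\mu^{d/2+1}$.
\end{theo}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:error} we may assume $\mu\le1$. For $k>d$ we have
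$\Psi_{\mu,k}\le\Psi_{\mu,d}$ and $\Err_{d,0,k}=\Err_{d,0,d}$, so we may also
assume $k\le d$. Then $\Psi_{\mu,k}(\lambda)\lesssim\min\{1,\mu/\lambda\}^k$,
and it is enough to show that for $p\in\{1,\dots,2d\}$,
\begin{equation}\label{eq:dyadic}
\int_{\R^+}\min\{1,\mu/\lambda\}^p\,\frac{\dd e_\fd(\lambda)}{\lambda}
\lesssim\Err_{d,0,p/2}(\mu).
\end{equation}
The range $\lambda>1$ contributes at most $\beta\mu^p$. We cover $(0,1]$ by
the intervals $(2^{m-1}\mu,2^m\mu]$ with $m\in\Z$ and $2^m\mu\le2$. By
Theorem~\ref{th:edge}, each of them contributes
$\lesssim\min\{1,2^{-mp}\}(2^m\mu)^{d/2}$. The integral is thus
\[
\lesssim\ \mu^p+\mu^{d/2}\sum_{m\ge0,\ 2^m\mu\le2}2^{m(d/2-p)},
\]
and summing the geometric series gives \eqref{eq:dyadic}.
\end{proof}

\noindent The proof of Theorem~\ref{th:edge} uses independence only through
the following result, which is proved in Section~\ref{sec:flux}.

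\begin{prop}\label{prop:flux}
For all $\mu>0$ and all deterministic $g:\B\to\R$ with finite support,
\[
\mathrm{var}\Big[\sum_{e\in\B}g(e)\,q_\mu(e)\Big]\lesssim\sum_{e\in\B}g(e)^2.
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:edge}]
Set $\gamma=d/2+1$, and define
\[
u_0=\fd,\qquad u_n=(1+2^n\cL)^{-1}u_{n-1}=\Psi_{2^{-n},n}(\cL)\,\fd
\quad(n\ge1).
\]
On $[0,2^{-n}]$ we have
$\Psi_{2^{-n},n}\ge\prod_{j\ge0}(1+2^{-j})^{-1}\ge\exp(-2)$, whence
$e_\fd([0,2^{-n}])\lesssim\|u_n\|^2$. Since the total mass of $e_\fd$ is
$\lesssim1$, it suffices to prove
\begin{equation}\label{eq:un}
\|u_n\|\lesssim2^{-n\gamma/2}.
\end{equation}
We do so in three steps, by comparing $u_n$ with its spatial averages. For
$r>0$, let $f_r$ be the probability on $\Z^d$ proportional to
$\max\{r-|x|_\infty,0\}$, and let
\[
M_ru=\sum_{x\in\Z^d}f_r(x)\,u\circ\theta_x.
\]
If $r\ge1$, then $|\nabla f_r|\lesssim r^{-d-1}$ and $\nabla f_r$ is
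supported on $\lesssim r^d$ edges. If $r\le1$, then $f_r=\delta_0$. In both
cases $\|\nabla f_r\|_{\ell^2}\lesssim r^{-\gamma}$.

\step{1} Proof that for all $n\ge1$ and $r>0$,
\begin{equation}\label{eq:low}
\|M_ru_n\|\lesssim r^{-\gamma}.
\end{equation}
By \eqref{eq:two}, the random variable
$M_r\,\mu(\mu+\cL)^{-1}\fd=-\sum_e\nabla f_r(e)q_\mu(e)$ has mean zero.
Proposition~\ref{prop:flux} then gives
\begin{equation}\label{eq:single}
\|M_r\,\mu(\mu+\cL)^{-1}\fd\|\lesssim r^{-\gamma}\qquad\text{for all }\mu>0.
\end{equation}
Next, the partial fraction decomposition of $\Psi_{\mu,n}$ reads
\begin{equation}\label{eq:partial}
\Psi_{\mu,n}(\lambda)=\sum_{j=0}^{n-1}w_{n,j}\frac{2^j\mu}{2^j\mu+\lambda},
\qquad w_{n,j}=\prod_{0\le i<n,\ i\ne j}\frac{1}{1-2^{j-i}}.
\end{equation}
The factors with $i>j$ have product at most
$\prod_{m\ge1}(1-2^{-m})^{-1}\le4$. Those with $i<j$ have a product of
modulus $\prod_{m=1}^j(2^m-1)^{-1}\le2^{1-j}$. Hence $\sum_j|w_{n,j}|\le16$
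for every $n$, and \eqref{eq:low} follows from \eqref{eq:single} and
\eqref{eq:partial}.

\step{2} Proof that for all $n\ge1$ and $r>0$,
\begin{equation}\label{eq:high}
\|u_n-M_ru_n\|\lesssim r\,2^{-n/2}\|u_{n-1}\|.
\end{equation}
A point of the support of $f_r$ is joined to $0$ by at most $dr$ edges. By
the triangle inequality, shift invariance and \eqref{eq:ipp},
\[
\|u_n-M_ru_n\|\le dr\max_i\|\D_iu_n\|\lesssim r\expec{u_n\,\cL u_n}^{1/2}.
\]
Since $(1+2^n\cL)u_n=u_{n-1}$, we have
$2^n\expec{u_n\,\cL u_n}\le\expec{u_nu_{n-1}}\le\|u_{n-1}\|^2$, which proves
\eqref{eq:high}.

\step{3} Proof of \eqref{eq:un}.

\noindent Let $s_n=2^{n\gamma/2}\|u_n\|$. Adding \eqref{eq:low} and
\eqref{eq:high} with $r=\varepsilon2^{n/2}$, we find $C=C(d,\alpha,\beta)$
such that for all $\varepsilon>0$ and $n\ge1$,
\[
s_n\le C\varepsilon^{-\gamma}+C\varepsilon\,s_{n-1}.
\]
We take $\varepsilon=1/(2C)$. Since $s_0=\|\fd\|\lesssim1$, it follows that
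$\sup_ns_n\lesssim1$.
\end{proof}

\section{Variance of averages of the flux}\label{sec:flux}

\noindent In this section $\mu>0$ is fixed. We consider the matrix, indexed
by $\B\times\B$,
\[
K=A-A\nabla R_\mu\nabla^\top A,\qquad\text{so that}\qquad q_\mu=K\xi.
\]
It is symmetric, and satisfies $K(e+z,b+z,\omega)=K(e,b,\theta_z\omega)$. By
\eqref{eq:R}, $\sum_b|K(e,b)|$ is bounded uniformly in $e$ and $\omega$. That
bound depends on $\mu$, and only serves to justify the manipulations below.

\medskip
\noindent We write $\omega'\sim_b\omega$ if $\omega'$ and $\omega$ agree
outside the edge $b$. A prime indicates that a quantity is evaluated at
$\omega'$. All the deterministic information we need is in the first lemma.

\begin{lemma}\label{lem:K}
We have $0\le K\le A$ on $\ell^2(\B)$. In particular,
\begin{equation}\label{eq:rows}
\sum_{e\in\B}K(e,b)^2=\sum_{e\in\B}K(b,e)^2\le\beta^2
\qquad\text{for all }b\in\B.
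\end{equation}
If $\omega'\sim_b\omega$, there is a number $c$ with $|c|\le\beta/\alpha^2$
such that for all $g\in\ell^\infty(\B)$ and $e\in\B$,
\begin{equation}\label{eq:rank}
K'g(e)-Kg(e)=c\,K(e,b)\,Kg(b).
\end{equation}
\end{lemma}

\begin{proof}
Let $H=A^{-1}+\mu^{-1}\nabla\nabla^\top$. Since
$\nabla^\top K=\mu R_\mu\nabla^\top A$, we have $HK=1$, and $KH=1$ by
symmetry. As $H$ and $R_\mu$ are positive, we get $0\le K\le A$.

Only the entry $(b,b)$ of $H$ depends on $\omega_b$, and it changes by
$t=1/\omega_b'-1/\omega_b$. The identity $K'-K=K(H-H')K'$ thus reads
\[
K'g(e)-Kg(e)=-t\,K(e,b)\,K'g(b).
\]
For $e=b$ this gives $(1+tK(b,b))\,K'g(b)=Kg(b)$. Because
$0\le K(b,b)\le\omega_b$, the factor $1+tK(b,b)$ lies between $1$ and
$\omega_b/\omega_b'$, so it is at least $\alpha/\beta$. This proves
\eqref{eq:rank} with $c=-t/(1+tK(b,b))$.
\end{proof}

\noindent The probabilistic input consists of the Efron--Stein inequality and
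of the logarithmic Sobolev inequality of \cite[Lemma~1]{MO}. A proof is
included in Appendix~\ref{app}.

\begin{lemma}\label{lem:FI}
Let $F:\Omega\to\R$ be bounded and measurable. Let $(\Delta_b)_{b\in\B}$ be
random variables such that $|F(\omega')-F(\omega)|\le\Delta_b(\omega)$
whenever $\omega'\sim_b\omega$. Then
\[
\var{F}\le\frac12\sum_{b\in\B}\expec{\Delta_b^2},\qquad
\Ent{F^2}\le2\sum_{b\in\B}\expec{\Delta_b^2}.
\]
\end{lemma}

\noindent For a stationary field which reacts to the conductances as in
\eqref{eq:rank}, the second inequality upgrades second moments to fourth
moments.

\begin{lemma}\label{lem:four}
Let $Z\ge0$ be a bounded stationary field on $\B$ such that
\begin{equation}\label{eq:self}
|Z'(e)-Z(e)|\le\frac{\beta}{\alpha^2}\,|K(e,b)|\,Z(b)
\end{equation}
for all $e,b\in\B$ and $\omega'\sim_b\omega$. Then
$\max_i\expec{Z(b_i)^4}\lesssim\max_i\expec{Z(b_i)^2}^2$.
\end{lemma}

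\begin{proof}
Choose $e\in\{b_1,\dots,b_d\}$ for which $m=\expec{Z(e)^4}$ is largest. We
may assume $m>0$. By \eqref{eq:self} and the bound $|K(e,b)|\le\beta$,
\[
|Z'(e)^2-Z(e)^2|\lesssim|K(e,b)|\,\big(Z(e)^2+Z(b)^2\big).
\]
Lemma~\ref{lem:FI}, applied to $F=Z(e)^2$, therefore yields
\[
\Ent{Z(e)^4}\lesssim\sum_b\expec{K(e,b)^2Z(e)^4}
+\sum_b\expec{K(e,b)^2Z(b)^4}.
\]
The first sum is at most $\beta^2m$ by \eqref{eq:rows}. In the second, we
write $b=b_i+z$ and shift by $-z$. It becomes
\[
\sum_{i=1}^d\Big\langle Z(b_i)^4\sum_{z\in\Z^d}K(e-z,b_i)^2\Big\rangle
\le d\beta^2m.
\]
Hence $\Ent{Z(e)^4}\lesssim m$. On the other hand, Jensen's inequality for
the probability measure $m^{-1}Z(e)^4\,\mathbb{P}$ gives
\[
\frac{\Ent{Z(e)^4}}{m}
=-2\expec{\frac{Z(e)^4}{m}\ln\frac{\sqrt m}{Z(e)^2}}
\ge\ln\frac{m}{\expec{Z(e)^2}^2}.
\]
The last logarithm is thus $\lesssim1$, which is the claim.
\end{proof}

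\begin{proof}[Proof of Proposition~\ref{prop:flux}]
Let $g_z=g(\cdot+z)$ for $z\in\Z^d$, and define
\[
X(e)=|K\xi(e)|,\qquad Y(e)=\Big(\sum_{z\in\Z^d}|Kg_z(e)|^2\Big)^{1/2}.
\]
The field $X=|q_\mu(\cdot)|$ is bounded and stationary. So is $Y$, because
$Y(e)\le\|g\|_{\ell^2}\sum_b|K(e,b)|$ and
\[
Kg_z(e+y,\omega)=Kg_{z+y}(e,\theta_y\omega)\qquad\text{for all }y,z\in\Z^d.
\]
The same identity shows that for every stationary field $W\ge0$ on $\B$,
\begin{equation}\label{eq:transport}
\sum_{b\in\B}\expec{W(b)\,|Kg(b)|^2}
=\sum_{i=1}^d\sum_{y\in\Z^d}\expec{W(b_i)\,|Kg_y(b_i)|^2}
=\sum_{i=1}^d\expec{W(b_i)\,Y(b_i)^2}.
\end{equation}
The rest of the proof has two steps.

\step{1} Proof that for all $i$,
\begin{equation}\label{eq:XY}
\expec{X(b_i)^4}\lesssim1,\qquad\expec{Y(b_i)^4}\lesssim\|g\|_{\ell^2}^4.
\end{equation}
Both fields satisfy \eqref{eq:self}. For $X$, this is \eqref{eq:rank} applied
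to $\xi$. For $Y$, apply \eqref{eq:rank} to each $g_z$ and use the triangle
inequality in $\ell^2(\Z^d)$. As for the second moments,
$\expec{X(b_i)^2}\le\beta^2$ by \eqref{eq:energy}, while
\eqref{eq:transport} with $W=1$ and Lemma~\ref{lem:K} give
\[
\sum_{i=1}^d\expec{Y(b_i)^2}=\expec{\|Kg\|_{\ell^2}^2}
\le\beta^2\|g\|_{\ell^2}^2.
\]
Lemma~\ref{lem:four} now yields \eqref{eq:XY}.

\step{2} Estimate of the variance.

\noindent Let $F=\sum_eg(e)\,K\xi(e)$. If $\omega'\sim_b\omega$, then
\eqref{eq:rank} and the symmetry of $K$ give $F'-F=c\,K\xi(b)\,Kg(b)$. By
Lemma~\ref{lem:FI} and \eqref{eq:transport} with $W=X^2$,
\[
\var{F}\lesssim\sum_{b\in\B}\expec{X(b)^2\,|Kg(b)|^2}
=\sum_{i=1}^d\expec{X(b_i)^2\,Y(b_i)^2}.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:XY}, the last sum is
$\lesssim\|g\|_{\ell^2}^2$.
\end{proof}

\section{Two consequences}\label{sec:cons}

\subsection{Complete error analysis}

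The motivation of \cite{GM} was to approximate $\Ah$ at the rate of the
central limit theorem in every dimension. There, Theorem~3 is combined with
the variance estimate of \cite{GO11} on the energy density, which we do not
reprove. If one averages the flux instead, this rate follows from what we
have already shown. As in \cite[Theorem~6]{GM}, the modified correctors are
those of the whole lattice.

\begin{corollary}
Let $L\ge1$, $\mu=L^{-2}$ and $k=\lfloor d/2\rfloor+1$. Let $\chi_L$ be a
finitely supported probability on $\Z^d$ with $\chi_L\lesssim L^{-d}$. With
the weights of \eqref{eq:partial}, set
\[
a_L=\sum_{j=0}^{k-1}w_{k,j}\sum_{x\in\Z^d}\chi_L(x)\ \xi\cdot q_{2^j\mu}(x).
\]
Then $\|a_L-\xi\cdot\Ah\xi\|\lesssim L^{-d/2}$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:flux} with $g=\chi_L\xi$ gives
$\var{a_L}\lesssim L^{-d}$. By \eqref{eq:ipp}, \eqref{eq:two} and
\eqref{eq:Ahom}, for every $\eta>0$,
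\[
\expec{\xi\cdot q_\eta}=\expec{\xi\cdot A\xi}-\expec{\fd\,\phi_\eta}
=\xi\cdot\Ah\xi
+\int_{\R^+}\frac{\eta}{\eta+\lambda}\frac{\dd e_\fd(\lambda)}{\lambda}.
\]
Since $\sum_jw_{k,j}=\Psi_{\mu,k}(0)=1$, we deduce from \eqref{eq:partial}
and from \eqref{eq:dyadic} with $p=k$ that
\[
0\le\expec{a_L}-\xi\cdot\Ah\xi
=\int_{\R^+}\frac{\Psi_{\mu,k}(\lambda)}{\lambda}\dd e_\fd(\lambda)
\lesssim\mu^{d/2}=L^{-d}.\qedhere
\]
\end{proof}

\subsection{Decay of the variance along the semi-group}

We also recover, for the local drift and in $L^2(\Omega)$, the decay rate of
\cite{GNO}.

\begin{corollary}
Let $S_t=\exp(-t\cL)$. Then $\expec{(S_t\fd)^2}\lesssim t^{-d/2-1}$ for all
$t>0$.
\end{corollary}

\begin{proof}
By Fubini's theorem,
$\expec{(S_t\fd)^2}=\int_0^\infty2t\exp(-2t\mu)\,e_\fd([0,\mu])\dd\mu$, and
Theorem~\ref{th:edge} applies.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:FI}}\label{app}

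\noindent We use the subadditivity of variance and entropy
\cite[Theorems~3.1 and~4.22]{BLM}: if $F$ is a bounded measurable function of
finitely many independent variables $\omega_b$, then
\begin{equation}\label{eq:tensor}
\var{F}\le\sum_b\expec{\mathrm{var}_b[F]},\qquad
\Ent{F^2}\le\sum_b\expec{\mathrm{Ent}_b[F^2]},
\end{equation}
where $\mathrm{var}_b$ and $\mathrm{Ent}_b$ are taken in $\omega_b$, the
other variables being frozen.

\step{1} The case of one variable.

\noindent Let $s,s'$ be independent with law $\nu$, and write $F=F(s)$,
$F'=F(s')$ and $\Delta=\Delta(s)$. Then
$\var{F}=\frac12\expec{(F-F')^2}\le\frac12\expec{\Delta^2}$. The inequality
$\ln t\le t-1$ gives $\expec{F^2}\Ent{F^2}\le\var{F^2}$. By symmetry in
$(s,s')$ and independence,
\[
\var{F^2}=\tfrac12\expec{(F-F')^2(F+F')^2}
\le2\expec{(F-F')^2F'^2}\le2\expec{\Delta^2}\expec{F^2}.
\]
Hence $\Ent{F^2}\le2\expec{\Delta^2}$.

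\step{2} The general case.

\noindent For finitely many variables, the lemma follows from Step~1 and
\eqref{eq:tensor}. In general, let $F_N$ be obtained from $F$ by integrating
out all conductances but the first $N$, in some enumeration of $\B$. It
satisfies the hypothesis with each $\Delta_b$ integrated in the same way,
which does not increase $\expec{\Delta_b^2}$. By martingale convergence,
$F_N\to F$ almost surely and boundedly, so both inequalities pass to the
limit.\qed

\end{document}
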